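# Optimal noise-disturbance relations in phase-space noncommutative quantum mechanics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ozawa's noise-disturbance trade-off is optimized over all measuring processes for observables with an arbitrary constant commutation matrix. This covers phase-space noncommutative quantum mechanics to all orders in the deformation parameters. Two linear matrix inequalities, built from the covariance and quantum Fisher matrices of the object, are shown to be the best constraints that these data allow. They give the exact trade-off in every pure state and in every mixed Gaussian state, even when the disturbed observables do not commute. For one measured and one disturbed observable the optimal relation is obtained in closed form. It reduces to Branciard's relation for pure states and is strictly stronger whenever a Fisher information is below its pure-state value. It is also found that noncommutativity never violates Ozawa's inequality, but does violate the optimal relation of ordinary quantum mechanics for Gaussian states.

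---

**1. *Introduction*:** Heisenberg's microscope [1] suggests that the noise of a position measurement, multiplied by the disturbance of the momentum, is at least $\hbar/2$. This holds for suitable state-independent definitions of the two quantities [2]. We use instead the state-dependent definitions of Ozawa [3]. An object interacts with a probe through a unitary $\hat U$, after which a meter $\hat M$ is read. With $\hat O^{out}=\hat U^\dagger\hat O\hat U$, the noise and the disturbance are

$$\epsilon^2=\langle(\hat M^{out}-\hat A)^2\rangle,\qquad \chi^2=\langle(\hat B^{out}-\hat B)^2\rangle .$$

They satisfy Ozawa's uncertainty principle (OUP),

$$\epsilon\chi+\epsilon\,\sigma_B+\sigma_A\,\chi\ \ge\ c_{AB}:=\tfrac12|\langle[\hat A,\hat B]\rangle| , \tag{1}$$

where $\sigma_A,\sigma_B$ are standard deviations. Branciard [4] strengthened Eq. (1) to

$$\epsilon^2\sigma_B^2+\sigma_A^2\chi^2+2\epsilon\chi\sqrt{\sigma_A^2\sigma_B^2-c_{AB}^2}\ \ge\ c_{AB}^2 , \tag{2}$$

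which is tight for joint measurements on pure states. Okamura [5] attained Eq. (2) with linear position measurements in minimum uncertainty states.

Less is known for mixed states. Ozawa's refinement [6] coincides with Eq. (2) when the commutator is a number. A spectral refinement of Eq. (1) is given in Ref. [7]. Chen, Wang and Yuan [8] bounded the errors of any number of observables by a semidefinite program on the object's Hilbert space. Their bound assumes commuting outputs. It is tight for pure states, but in general not for mixed ones.

Commuting outputs cannot be assumed in phase-space noncommutative quantum mechanics (NCQM), where

$$[\hat X,\hat Y]=i\theta,\qquad[\hat P_X,\hat P_Y]=i\eta,\qquad[\hat X,\hat P_X]=[\hat Y,\hat P_Y]=i\hbar , \tag{3}$$

with $\theta\eta\neq\hbar^2$. Bastos, Bernardini, Bertolami, Dias and Prata [9] computed lowest-order corrections to the OUP for two measurement models, and argued that some states then violate the OUP. They later derived a necessary matrix inequality that allows noncommuting outputs [10]. Neither work determines which noises and disturbances can be reached.

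Here we address that question for arbitrary measuring processes and without expanding in $\theta$ or $\eta$. The additional ingredient is the quantum Fisher information of the object. It is used neither to redefine the errors, as in Ref. [11], nor as a quantity to be recovered by the measurement, as in Ref. [12].

Section 2 fixes the notation and constructs the linear interactions. Section 3 contains the optimal matrix relation, and section 4 its closed form for a pair of observables. Section 5 gives explicit relations for the algebra (3). We discuss the results in section 6.

**2. *Linear measurement interactions*:** Let $\hat Z=(\hat Z_1,\dots,\hat Z_{2n})^T$ satisfy $[\hat Z_\alpha,\hat Z_\beta]=i\Omega_{\alpha\beta}$ in Weyl form, with $\Omega$ real, antisymmetric and invertible. The object may have further degrees of freedom. Its state $\rho$ has a finite covariance matrix $\Sigma$, which is positive definite because $\Sigma+\frac i2\Omega\ge0$. Displacing the input, the output and the meters, we may take $\langle\hat Z\rangle=0$.

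The probe state $\xi$ may be taken pure. Let $\Psi$ be a purification of $\rho\otimes|\xi\rangle\langle\xi|$. Throughout, $\langle\hat O\hat O'\rangle$ means $\langle\hat O\Psi|\hat O'\Psi\rangle$, so only second moments need to be finite. Differentiating the Weyl relations shows that the commutation relations hold in this weak sense.

For $\rho=\sum_jp_j|j\rangle\langle j|$, the quantum Fisher information of an observable $\hat B$ is

$$F(\hat B)=2\sum_{p_j+p_{j'}>0}\frac{(p_j-p_{j'})^2}{p_j+p_{j'}}\,|\langle j|\hat B|j'\rangle|^2\ \le\ 4\sigma_B^2 . \tag{4}$$

The Fisher matrix $F$ is defined by $F(z\cdot\hat Z)=z^TFz$. One has [13]

$$F=4\Sigma\quad\text{(pure states)},\qquad F=\Omega^T\Sigma^{-1}\Omega\quad\text{(Gaussian states of }\hat Z) . \tag{5}$$

Let $\hat O$ be a real linear combination of observables of object and probe. In an eigenbasis of $\rho\otimes|\xi\rangle\langle\xi|$,

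$$\langle[\hat O,\hat B]\rangle=\sum(p_j-p_{j'})O_{jj'}B_{j'j},\qquad\langle\hat O^2\rangle=\tfrac12\sum(p_j+p_{j'})|O_{jj'}|^2 .$$

The Cauchy-Schwarz inequality therefore gives the quantum Cramér-Rao inequality

$$|\langle[\hat O,\hat B]\rangle|^2\le\langle\hat O^2\rangle\,F(\hat B). \tag{6}$$

Suppose that $\hat A_1,\dots,\hat A_k$ are measured with commuting meters, and that we monitor the disturbance of linearly independent observables $\hat B_1,\dots,\hat B_l$. All are real linear forms in $\hat Z$. We write $(\hat A,\hat B)=T\hat Z$, where $T$ has $m=k+l$ rows. The outputs $\hat W=(\hat M^{out},\hat B^{out})$ satisfy

$$[\hat W_i,\hat W_j]=i\Xi_{ij},\qquad\Xi=0\oplus\Omega_B ,$$

where $\Omega_B$ is the commutation matrix of the $\hat B_j$. The noise-disturbance vector and matrix are

$$\hat K=\hat W-T\hat Z,\qquad K_{ij}=\mathrm{Re}\langle\hat K_i\hat K_j\rangle . \tag{7}$$

The diagonal of $K$ lists the squared noises and disturbances. We denote by $\mathcal R(\rho)$ the closure of the set of finite matrices $K$ produced by all measuring processes, linear or not.

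**Lemma.** *Let the probe have at least $k$ canonical modes. Any $m$ linearly independent real linear forms in the canonical variables of object and probe, with commutation matrix $\Xi$, are the outputs of a measuring process.*

*Proof.* Take $k$ probe positions as meters. The map sending $(\hat M,\hat B)$ to the given forms is injective and preserves commutators. By Witt's theorem, such a map between subspaces of a symplectic space extends to a symplectic transformation of the whole space. That transformation is implemented by a metaplectic unitary $\hat U$ [14]. ∎

All invertible commutation matrices of a given size are linearly equivalent. The probe modes can therefore be supplied by particles obeying Eq. (3).

Now let $L$ be real and $N$ real symmetric, with

$$N+\tfrac i2(\Xi-L\Omega L^T)>0 . \tag{8}$$

Write this matrix as $YY^\dagger$, and set $\hat R_j=\sum_r(Y_{jr}\hat a_r+\overline{Y_{jr}}\,\hat a_r^\dagger)$ on $m$ probe modes in the vacuum. The Lemma realizes $\hat W=L\hat Z+\hat R$, for which $K=(L-T)\Sigma(L-T)^T+N$.

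Let $\mathcal G(\Sigma)$ be the set of real symmetric $K$ such that, for some real $L$,

$$K+\tfrac i2(\Xi-L\Omega L^T)-(L-T)\Sigma(L-T)^T\ \ge\ 0 . \tag{9}$$

This is the complete positivity condition for Gaussian channels [15], written in terms of $K$. We have shown that every $K>K_0\in\mathcal G(\Sigma)$ is attained in every state with covariance matrix $\Sigma$.

**3. *The optimal matrix relation*:** For an arbitrary process, define real matrices $C$ and $\Gamma$ by

$$\langle\hat K_j\hat Z_\alpha\rangle=C_{j\alpha}+\tfrac i2\Gamma_{j\alpha}. \tag{10}$$

Expanding the commutators of $\hat W=T\hat Z+\hat K$ gives $\langle[\hat K_i,\hat K_j]\rangle=i\Delta_{ij}$, with

$$\Delta=\Xi-T\Omega T^T-\Gamma T^T+T\Gamma^T . \tag{11}$$

The Gram matrix of the vectors $\hat Z_\alpha\Psi$ and $\hat K_j\Psi$ is positive semidefinite:

$$\begin{pmatrix}\Sigma+\frac i2\Omega&C^T-\frac i2\Gamma^T\\[2pt] C+\frac i2\Gamma&K+\frac i2\Delta\end{pmatrix}\ge0 . \tag{12}$$

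Its lower right block is the inequality of Ref. [10]. Next, apply Eq. (6) with $\hat B$ any linear form in $\hat Z$, and $\hat O$ any linear form in $(\hat Z,\hat K)$. This gives

$$\begin{pmatrix}F&\Omega^T&\Gamma^T\\ \Omega&\Sigma&C^T\\ \Gamma&C&K\end{pmatrix}\ge0 . \tag{13}$$

Let $\mathcal S(\Sigma,F)$ be the set of real symmetric $K$ for which real $C,\Gamma$ satisfying Eqs. (11)–(13) exist. The constraints are linear in $(K,C,\Gamma)$, so minimizing a weighted sum of squared noises and disturbances over $\mathcal S$ is a finite semidefinite program. The set is closed, since Eq. (13) bounds $C$ and $\Gamma$ in terms of $K$.

**Theorem 1.**

*(a) Every state satisfies*

$$\mathcal G(\Sigma)\subseteq\mathcal R(\rho)\subseteq\mathcal S(\Sigma,F). \tag{14}$$

*(b) Every pure state has $\mathcal R(\rho)=\mathcal S(\Sigma,F)$.*

*(c) Every Gaussian state of $\hat Z$, pure or mixed, has $\mathcal R(\rho)=\mathcal S(\Sigma,F)=\mathcal G(\Sigma)$.*

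*(d) For any $\Sigma$ and $F$, the set $\mathcal S(\Sigma,F)$ is the closure of the union of the sets $\mathcal R(\rho)$, over all states in which $\hat Z$ has covariance matrix $\Sigma$ and Fisher matrix at most $F$. Gaussian states of an object with $\lceil m/2\rceil$ additional modes suffice.*

*Proof.* Part (a) was derived above. For the rest, fix $K_0\in\mathcal S(\Sigma,F)$, with associated $C$ and $\Gamma$, and fix $K>K_0$. It suffices to attain $K$, because such matrices approach $K_0$.

(b) Let the probe consist of $m$ modes in the vacuum $\xi$, and let $\Psi=\psi\otimes\xi$. The vectors $\hat Z_\alpha\Psi$ lie in $\Psi^\perp$ and have Gram matrix $\Sigma+\frac i2\Omega$. Since $\Psi^\perp$ is infinite-dimensional, we can adjoin vectors $\kappa_j\in\Psi^\perp$ so that the full Gram matrix is that of Eq. (12), evaluated at $K$. Put

$$w_j=(T\hat Z)_j\Psi+\kappa_j .$$

By Eq. (11), the Gram matrix of the $w_j$ is $V+\frac i2\Xi$ for some real symmetric $V$. It is bounded below by $K-K_0>0$.

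The construction (8), with $L=0$ and $N=V$, gives a unitary $\hat U_0$ whose outputs are $\hat R_j$. The vectors $\hat R_j\Psi$ lie in $\Psi^\perp$ and have the same Gram matrix as the $w_j$. Hence some unitary $\hat U_1$ fixes $\Psi$ and sends each $w_j$ to $\hat R_j\Psi$. The process $\hat U=\hat U_0\hat U_1$ has

$$\hat W_j\Psi=\hat U_1^\dagger\hat R_j\hat U_1\Psi=w_j .$$

Thus $\hat K_j\Psi=\kappa_j$, and its noise-disturbance matrix is $K$. Purity ensures that $\hat U_1$ acts on object and probe alone.

(c) Take the Schur complement of $\Sigma$ in Eq. (13). Its first diagonal block is $F-\Omega^T\Sigma^{-1}\Omega$, which vanishes by Eq. (5). The off-diagonal block must then vanish too, so $\Gamma=C\Sigma^{-1}\Omega$.

Put $L=T+C\Sigma^{-1}$. Then $C+\frac i2\Gamma=(L-T)(\Sigma+\frac i2\Omega)$, and Eq. (12) implies

$$K_0+\tfrac i2\Delta\ \ge\ (L-T)(\Sigma+\tfrac i2\Omega)(L-T)^T .$$

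Equation (11) gives $\Delta-(L-T)\Omega(L-T)^T=\Xi-L\Omega L^T$, so this is Eq. (9). Hence $\mathcal S\subseteq\mathcal G$, and both inclusions in Eq. (14) are equalities.

(d) The union lies in $\mathcal S(\Sigma,F)$ by (a), since $\mathcal S$ grows with $F$. For the converse we may assume that $m$ is even. Otherwise, add a meter with target zero, extend $C$ and $\Gamma$ by zero rows, use $K_0\oplus0$ and $K\oplus1$, and discard this meter at the end.

Set $K_1=(K+K_0)/2$ and

$$\Omega'=\begin{pmatrix}\Omega&-\Gamma^T\\ \Gamma&\Delta+\Delta'\end{pmatrix},\qquad\Sigma'=\begin{pmatrix}\Sigma&C^T\\ C&K_1\end{pmatrix}. \tag{15}$$

Here $\Delta'$ is antisymmetric, small enough that $K-K_0\pm i\Delta'>0$, and such that $\Omega'$ is invertible. A generic small $\Delta'$ has these properties because $m$ is even.

The matrix $\Omega'$ defines canonical variables $(\hat Z,\hat Z')$ of an object with $m/2$ additional modes. By Eq. (12), $\Sigma'+\frac i2\Omega'\ge0$. So $\Sigma'$ is the covariance matrix of a Gaussian state. In this state the Fisher matrix of $\hat Z$ is

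$$(\Omega^T\ \ \Gamma^T)\,\Sigma'^{-1}\begin{pmatrix}\Omega\\ \Gamma\end{pmatrix}\le F ,$$

by Eq. (5) and the Schur complement of $\Sigma'$ in Eq. (13).

Finally, $T\hat Z+\hat Z'$ has commutation matrix $\Xi+\Delta'$. The construction (8), with $N=K-K_1$, realizes $\hat W=T\hat Z+\hat Z'+\hat R$. Its noise-disturbance matrix is $K_1+N=K$. ∎

It follows that, at fixed covariance, Gaussian states have the smallest attainable region and pure states the largest.

The finite-dimensional construction in (b) is modelled on those used for commuting outputs in Refs. [4,8,16]. Part (c) is a noise-disturbance counterpart of the optimality of linear measurements in Gaussian estimation [17].

**4. *One measured and one disturbed observable*:** For a single pair the optimization can be done explicitly. Let $\hat A$ and $\hat B$ be any two observables with finite variances, not necessarily canonical. Define

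$$c=\frac{c_{AB}}{\sigma_A\sigma_B},\qquad s=\sqrt{1-c^2},\qquad f_A=\frac{F(\hat A)}{4\sigma_A^2},\qquad f_B=\frac{F(\hat B)}{4\sigma_B^2}, \tag{16}$$

and assume $0<c<1$. Equations (4) and (6) give $c^2\le f_A,f_B\le1$. We may therefore define angles $\phi_A,\phi_B\in[0,\pi/2]$ by

$$s\sin\phi_A=\sqrt{f_A-c^2},\qquad s\sin\phi_B=\sqrt{f_B-c^2}.$$

We consider $\epsilon<\sigma_A$ and $\chi<\sigma_B$, where the outputs do better than the constant mean values. It is convenient to rescale:

$$\tilde\epsilon=\frac{\epsilon}{\sqrt{1-\epsilon^2/\sigma_A^2}},\qquad\tilde\chi=\frac{\chi}{\sqrt{1-\chi^2/\sigma_B^2}},\qquad u=\frac{\tilde\epsilon}{\sigma_A},\qquad v=\frac{\tilde\chi}{\sigma_B}. \tag{17}$$

Finally, let

$$h(\phi,\psi)=s\,(v\sin\phi+u\sin\psi)+uv\,(c\sin\phi\sin\psi+\cos\phi\cos\psi). \tag{18}$$

**Theorem 2.** *Suppose $f_B\le f_A$; otherwise exchange $(\phi_A,u)$ with $(\phi_B,v)$. Every measuring process satisfies*

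$$h(\phi_0,\phi_B)\ \ge\ c,\qquad\phi_0=\min\Big\{\phi_A,\ \operatorname{arccot}\frac{u\cos\phi_B}{s+cu\sin\phi_B}\Big\}. \tag{19}$$

*Conversely, let $\hat A,\hat B$ be noncommuting linear forms in the variables (3). Prescribe any $\sigma_A,\sigma_B,f_A,f_B$ in the above ranges, and any $u,v>0$ giving equality in Eq. (19). These values are attained by a linear measurement on a Gaussian state of the particle, except that $f_A$ is smaller than prescribed when $\phi_0<\phi_A$.*

*Proof.* Write $[\mathbf f,\mathbf g]=\mathrm{Im}\langle\mathbf f|\mathbf g\rangle$. Let

$$\mathbf a=(\hat A-\langle\hat A\rangle)\Psi/\sigma_A,\qquad\mathbf b=\pm(\hat B-\langle\hat B\rangle)\Psi/\sigma_B ,$$

with the sign chosen so that $[\mathbf a,\mathbf b]=c$.

The vector $(\hat M^{out}-\langle\hat A\rangle)\Psi/\sigma_A$ is at distance $\epsilon/\sigma_A<1$ from the unit vector $\mathbf a$. Its angle with $\mathbf a$, for the real inner product, is thus at most $\arcsin(\epsilon/\sigma_A)=\arctan u$. It is therefore a positive multiple of $\mathbf a+u\mathbf p$, where $\|\mathbf p\|\le1$ and $\mathrm{Re}\langle\mathbf a|\mathbf p\rangle=0$. We take $\mathbf p=0$ if $u=0$. In the same way, $\hat B^{out}$ gives a positive multiple of $\mathbf b+v\mathbf q$. Define

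$$H=\begin{pmatrix}[\mathbf a,\mathbf b]&[\mathbf a,\mathbf q]\\ [\mathbf p,\mathbf b]&[\mathbf p,\mathbf q]\end{pmatrix}=\begin{pmatrix}c&-x\\-y&-t\end{pmatrix}. \tag{20}$$

The outputs commute, so

$$c=vx+uy+uvt .$$

Applying Eq. (6) to real combinations of $\mathbf a,\mathbf p$ gives $c^2+y^2\le f_B$. Similarly, $c^2+x^2\le f_A$. Hence $|x|=s\sin\phi$ and $|y|=s\sin\psi$, with $(\phi,\psi)\in[0,\phi_A]\times[0,\phi_B]$.

By the Cauchy-Schwarz inequality, $H$ is a contraction. Therefore

$$0\le s^2\det(1-H^TH)=(s^2-x^2)(s^2-y^2)-(s^2t-cxy)^2 . \tag{21}$$

This gives $t\le c\sin\phi\sin\psi+\cos\phi\cos\psi$, and so $h(\phi,\psi)\ge c$.

We next show that one may take $\psi=\phi_B$. This is clear if $uv=0$, so let $u,v>0$. Consider a point with $h=c$, $\psi\le\phi$ and $\psi<\pi/2$. There $v\sin\phi\le c/s$ and $\cos\phi\sin\psi\le\sin\phi\cos\psi$, so

$$\partial_\psi h\ \ge\ u\cos\psi\,\big[s-(1-c)\,v\sin\phi\big]\ \ge\ \frac{u(1-c)\cos\psi}{s}\ >\ 0 . \tag{22}$$

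By symmetry, $\partial_\phi h>0$ when $h=c$ and $\phi<\psi$.

Among the points of the rectangle with $h\ge c$, choose one with the largest $\psi$, and suppose $\psi<\phi_B$. There are three cases:

- If $h>c$, we can increase $\psi$ by continuity.
- If $h=c$ and $\psi\le\phi$, we can increase $\psi$ by Eq. (22).
- If $h=c$ and $\phi<\psi$, then $\phi<\phi_A$. Increasing $\phi$ leads to the first case.

Each case contradicts the choice of $\psi$, so $\psi=\phi_B$. Now

$$h(\phi,\phi_B)=su\sin\phi_B+v\big[(s+cu\sin\phi_B)\sin\phi+u\cos\phi_B\cos\phi\big]$$

is maximized on $[0,\phi_A]$ at $\phi_0$. This proves Eq. (19).

For the converse, define $H$ by Eq. (20) with

$$x=s\sin\phi_0,\qquad y=s\sin\phi_B,\qquad t=c\sin\phi_0\sin\phi_B+\cos\phi_0\cos\phi_B .$$

Equality holds in Eq. (21), so one singular value of $H$ is $1$. The other is

$$|\det H|=\sin\phi_0\sin\phi_B+c\cos\phi_0\cos\phi_B\le1 .$$

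It is nonzero, because $\phi_0>0$ whenever $\phi_B>0$, and $\phi_0<\pi/2$ whenever $\phi_B<\pi/2$. Thus $H$ is an invertible contraction.

Set $\hat a=\hat A/\sigma_A$ and $\hat b=\pm\hat B/\sigma_B$. By Witt's theorem they extend to a basis $(\hat a,\hat p,\hat b,\hat q)$ of the linear forms in the variables (3), with commutation matrix

$$2\begin{pmatrix}0&H\\-H^T&0\end{pmatrix}.$$

Since $\|H\|\le1$, there is a centred Gaussian state with unit covariance matrix in this basis. By Eq. (5), its normalized Fisher informations are $c^2+x^2$ and $c^2+y^2$. The forms

$$\hat M^{out}=\sigma_A\frac{\hat a+u\hat p}{1+u^2},\qquad\hat B^{out}=\pm\sigma_B\frac{\hat b+v\hat q}{1+v^2}$$

are independent, and they commute because $h(\phi_0,\phi_B)=c$. The Lemma realizes them. They have $\epsilon^2/\sigma_A^2=u^2/(1+u^2)$ and $\chi^2/\sigma_B^2=v^2/(1+v^2)$, as required. ∎

Since $t\le1$, a weaker consequence has the three-term form of the OUP:

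$$\tilde\epsilon\,\tilde\chi+\tilde\epsilon\,\sigma_B\sqrt{f_B-c^2}+\tilde\chi\,\sigma_A\sqrt{f_A-c^2}\ \ge\ c_{AB}. \tag{23}$$

The departure from a Heisenberg product is thus governed by how far the Fisher informations exceed their Cramér-Rao minimum.

When $f_A=f_B=c^2+\delta^2$, the optimal relation (19) is

$$\Big(1-\frac{\delta^2}{1+c}\Big)uv+\delta\,(u+v)\ \ge\ c . \tag{24}$$

Indeed, both inequalities hold automatically if $u\delta\ge c$, and otherwise $\phi_0=\phi_A$.

For pure states $\delta=s$. Equation (24) then reads $\arcsin(\epsilon/\sigma_A)+\arcsin(\chi/\sigma_B)\ge\arcsin c$, which is Eq. (2).

If $f_B<1$, every allowed point with $u,v>0$ lies strictly inside Branciard's region. To see this, note that Eq. (22) and its symmetric counterpart produce a point of $[0,\pi/2]^2$ with $h>c$. The reduction above, with $\phi_A=\phi_B=\pi/2$, then gives Eq. (2) at slightly smaller values of $u$ and $v$.

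At the other extreme, consider position and momentum in a thermal oscillator state of ordinary quantum mechanics. Equation (5) gives $\delta=0$, so

$$\tilde\epsilon\,\tilde\chi\ \ge\ \hbar/2 . \tag{25}$$

The measurement (31) below, with $\mu=\nu=0$, attains this bound. For $u=v$, the true minimum of $\epsilon\chi$ and the minimum allowed by Eq. (2) are, respectively,

$$\frac\hbar2\,\frac1{1+c}\qquad\text{and}\qquad\frac\hbar2\,\frac{c}{2(1+s)} .$$

At high temperature $c\to0$. The first value tends to $\hbar/2$, while the second tends to zero.

**5. *Gaussian states of the noncommutative plane*:** We now return to Eq. (3). Take the Gaussian state in which $\hat X,\hat Y,\hat P_X,\hat P_Y$ are uncorrelated, with standard deviations $\sigma_x,\sigma_x,\sigma_p,\sigma_p$. Use lower-case letters for these operators divided by their deviations, and order them as $\hat Z=(\hat x,\hat y,-\hat p_y,\hat p_x)$. Then $\Sigma=1$ and $\Omega=2\,\omega\otimes E$, where

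$$\omega=\begin{pmatrix}a&c\\c&b\end{pmatrix},\quad E=\begin{pmatrix}0&1\\-1&0\end{pmatrix},\quad a=\frac{\theta}{2\sigma_x^2},\quad b=\frac{\eta}{2\sigma_p^2},\quad c=\frac{\hbar}{2\sigma_x\sigma_p}. \tag{26}$$

The state exists if and only if $\|\omega\|\le1$. We assume $\|\omega\|<1$, so that $S=1+\frac i2\Omega$ is positive definite.

Completing the square, as in the right logarithmic derivative bound [17], writes the left side of Eq. (9) as

$$\mathsf M_L=\mathsf M-(L-TS^{-1})\,S\,(L-TS^{-1})^\dagger,\qquad\mathsf M=K+\tfrac i2\Xi+T(S^{-1}-1)T^T . \tag{27}$$

By Theorem 1(c), every measuring process has $\mathsf M\ge0$. Here

$$S^{-1}-1=g\otimes1-\gamma\otimes iE,\qquad g=\frac{\omega^2}{1-\omega^2},\qquad\gamma=\frac{\omega}{1-\omega^2}.$$

With $s^2=1-c^2$ and $D=\det(1-\omega^2)=(s^2+ab)^2-(a+b)^2$, the entries we need are

$$\begin{gathered}1+g_{11}=\frac{s^2-b^2}{D},\qquad1+g_{22}=\frac{s^2-a^2}{D},\qquad\gamma_{12}=\frac{c(s^2+ab)}{D}>0,\\ \gamma_{11}=\frac{a-ab^2+bc^2}{D},\qquad\gamma_{22}=\frac{b-a^2b+ac^2}{D}.\end{gathered}\tag{28}$$

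*The pair $(\hat X,\hat P_X)$.* In this case $\Xi=0$, and $\det\mathsf M\ge0$ implies

$$\Big(\frac{u^2}{1+u^2}+g_{11}\Big)\Big(\frac{v^2}{1+v^2}+g_{22}\Big)-\gamma_{12}^2\ \ge\ 0 .$$

Inserting Eq. (28) and multiplying by $D(1+u^2)(1+v^2)/s^2$, one obtains

$$\Big(u^2+\frac{a^2}{s^2}\Big)\Big(v^2+\frac{b^2}{s^2}\Big)\ \ge\ c^2\Big(1+\frac{ab}{s^2}\Big)^2 . \tag{29}$$

In the original variables, with $\Lambda=4\sigma_x^2\sigma_p^2-\hbar^2$, this is

$$\Big(\tilde\epsilon^{\,2}+\frac{\theta^2\sigma_p^2}{\Lambda}\Big)\Big(\tilde\chi^2+\frac{\eta^2\sigma_x^2}{\Lambda}\Big)\ \ge\ \frac{\hbar^2}{4}\Big(1+\frac{\theta\eta}{\Lambda}\Big)^2 . \tag{30}$$

To attain it, take a probe mode with centred quadratures $\hat r_1,\hat r_2$ of unit variance and $[\hat r_1,\hat r_2]=2i$. Choose $r>0$ and real $\mu,\nu$ such that

$$\kappa:=c(1+\mu\nu)-a\nu-b\mu>0 .$$

Set $u^2=\mu^2+r\kappa$, $v^2=\nu^2+\kappa/r$, and

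$$\frac{\hat M^{out}}{\sigma_x}=\frac{\hat x+\mu\hat p_y+\sqrt{r\kappa}\,\hat r_1}{1+u^2},\qquad\frac{\hat P_X^{out}}{\sigma_p}=\frac{\hat p_x-\nu\hat y-\sqrt{\kappa/r}\,\hat r_2}{1+v^2}. \tag{31}$$

These forms commute by the definition of $\kappa$. The Lemma realizes them, and their rescaled noise and disturbance are $u$ and $v$.

The choice $\mu=(rb-ca)/s^2$, $\nu=(a/r-cb)/s^2$ satisfies $\mu=r(b-c\nu)$ and $\nu=(a-c\mu)/r$. Hence $u^2=r(c-a\nu)$ and $v^2=(c-b\mu)/r$, that is,

$$u^2+\frac{a^2}{s^2}=rc\Big(1+\frac{ab}{s^2}\Big),\qquad v^2+\frac{b^2}{s^2}=\frac cr\Big(1+\frac{ab}{s^2}\Big).$$

So Eq. (30) is attained for every $r$ with $\kappa>0$. Since $\kappa\to c$ as $a,b\to0$, this includes any given compact range of $r$ once $\theta$ and $\eta$ are small enough.

For $\theta=\eta=0$, Eq. (30) reduces to Eq. (25). For any other values, take $r=1$, $\mu=\tau b$ and $\nu=\tau a$ in Eq. (31). Then

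$$uv=c-\tau(a^2+b^2)+O(\tau^2)<c$$

for small $\tau>0$. Every nonzero deformation therefore permits $\tilde\epsilon\tilde\chi<\hbar/2$. In ordinary quantum mechanics, no measuring process can achieve this on the Gaussian state with the same covariance matrix.

*Both positions and both momenta.* Now measure $(\hat X,\hat Y)$ and monitor $(\hat P_X,\hat P_Y)$, as in the four-component vector of Ref. [9]. Then $T=1$ and $\Xi=2\beta\otimes E$, with $\beta=\mathrm{diag}(0,b)$. Define

$$e_A=\frac{\epsilon(\hat X)^2+\epsilon(\hat Y)^2}{2\sigma_x^2},\qquad e_B=\frac{\chi(\hat P_X)^2+\chi(\hat P_Y)^2}{2\sigma_p^2},$$

$$P_\pm=e_A+g_{11}\mp\gamma_{11},\qquad Q_\pm=e_B+g_{22}\mp(\gamma_{22}-b).$$

Let $\mathbf e_\pm$ be unit eigenvectors of $iE$ with eigenvalues $\pm1$, chosen so that $\mathbf e_-=\overline{\mathbf e_+}$. Compress $\mathsf M$ to the subspaces $\mathbb C^2\otimes\mathbf e_\pm$. The diagonal entries are $P_\pm$ and $Q_\pm$. The off-diagonal entries have real parts $k_{12}+g_{12}\mp\gamma_{12}$, with the same real number $k_{12}$ for both signs. Positivity gives $P_\pm,Q_\pm\ge0$ and

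$$\sqrt{P_+Q_+}+\sqrt{P_-Q_-}\ \ge\ 2\gamma_{12}. \tag{32}$$

This relation is sharp at every point of equality where $P_\pm,Q_\pm>0$ and

$$\pm\,n_\pm^T\big[\omega(1\pm\omega)^{-2}-\beta\big]n_\pm\ge0,\qquad n_\pm=\big(\sqrt{Q_\pm},\ \pm\sqrt{P_\pm}\big)^T . \tag{33}$$

To prove this, take

$$K=\begin{pmatrix}e_A&k_{12}\\k_{12}&e_B\end{pmatrix}\otimes1,\qquad k_{12}=\gamma_{12}-g_{12}-\sqrt{P_+Q_+}.$$

The kernel $\mathcal N$ of $\mathsf M$ is spanned by $n_\pm\otimes\mathbf e_\pm$. Since $n_+$ and $n_-$ are independent, $\mathbb C^4=\mathcal N\oplus\overline{\mathcal N}$. There is thus a unique real $L$ with $L^Tz=S^{-1}z$ for all $z\in\mathcal N$.

For this $L$, the Hermitian matrix $\mathsf M_L$ annihilates $\mathcal N$. For $z\in\mathcal N$,

$$\bar z^\dagger\mathsf M_L\bar z=z^\dagger\big(\overline{\mathsf M_L}-\mathsf M_L\big)z=i\,z^\dagger(L\Omega L^T-\Xi)z=2\,z^\dagger\big(S^{-1}-S^{-2}-\tfrac i2\Xi\big)z .$$

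The last form is diagonal in the basis $n_\pm\otimes\mathbf e_\pm$, and it is nonnegative by Eq. (33). Hence $\mathsf M_L\ge0$, and $K\in\mathcal G(\Sigma)=\mathcal R(\rho)$.

At $a=b=0$, both expressions in Eq. (33) equal $2e_Ae_B/s^2$ along the curve of equality. By continuity, Eq. (32) is sharp for $e_A$ in any given compact subinterval of $(0,1)$, once $\theta$ and $\eta$ are small enough.

**6. *Discussion*:** Theorem 1 replaces the model-dependent, lowest-order relations of Ref. [9] by a relation valid for all measuring processes and all orders in $\theta$ and $\eta$. It supplies the converse missing from Ref. [10]. For canonical observables, it extends the pure-state tightness of Refs. [4,5,8] to noncommuting outputs and to all mixed Gaussian states. Theorem 2 gives the optimal strengthening of Branciard's relation by the two Fisher informations. For thermal states, the resulting bound on $\epsilon\chi$ exceeds that of Refs. [4,6] by an unbounded factor.

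One conclusion of Ref. [9] must be revised. Theorem 2 implies Eq. (2), and hence Eq. (1), for every value of $\theta$ and $\eta$. The violating probe states proposed there for the backaction evading amplifier require $\langle\hat X_b^2\rangle\langle\hat P_{X_b}^2\rangle<\hbar^2/4$. No such states exist, because the deformed algebra retains $[\hat X_b,\hat P_{X_b}]=i\hbar$. The underlying proposal, that noise and disturbance can reveal noncommutativity, nevertheless survives. For the Gaussian states of section 5, the relation to test is Eq. (25), and its deformation is Eq. (30).

Two limitations remain. For an individual state that is neither pure nor Gaussian, we obtain only the inclusions (14), and bounds that use the full density operator, such as that of Ref. [8], may be stronger. Also, the closed forms (30) and (32) hold for all processes but are proved sharp only on the stated arcs. Outside those arcs, the exact boundary is given by the semidefinite program of Theorem 1.
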